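\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\HH{\mathbb H}
\def\bigO{{\cal O}}
\def\eps{\varepsilon}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\title{The noncentral $t$-distribution and Gaussian quadratic forms:\\
relative error bounds for all values of the parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a single approximation, a sum of positive terms, for the tail probabilities of all quadratic forms in normal variables. Together with a companion formula it gives both tails of the noncentral $t$-distribution. The relative error has an explicit bound that depends on the number of terms and on no parameter of the distribution; 610 terms always give an error below $10^{-16}$. The basis is a theorem on the saddle point method: for a large class of phase functions the transformation to a standard form is a univalent Pick function in the whole cut plane. A second rule converges geometrically, again uniformly. For a form with $m$ weights it needs $\bigO(p\min(m+1,\sqrt p))$ terms for a relative error $e^{-p}$, and we prove a lower bound of the same order for rules with fixed nodes.
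\end{abstract}

\section{Introduction}\label{sec:intro}

The noncentral $t$, $F$, beta and $\chi^2$ distributions determine the power of the classical statistical tests and the detection probabilities of communication theory. Their tails are often needed when they are extremely small, so that the relative error of a computation is what counts.

We use the following notation. Let $Z$ be a standard normal variable and $\chi^2_n(\delta^2)$ a noncentral chi-square variable, with $\chi_n^2=\chi_n^2(0)$. All variables in a formula are independent. The noncentral $t$-distribution and its complement are
\begin{equation}\label{eq:intro01}
F_n(x;\delta)=\Pr\left(Z+\delta\le x\sqrt{\chi_n^2/n}\right),\quad G_n(x;\delta)=1-F_n(x;\delta).
\end{equation}
Up to an additive constant, a nonconstant quadratic function of a normal vector has the distribution of
\begin{equation}\label{eq:intro02}
X=\lambda_0Z+\sum_{j=1}^m\lambda_j\chi^2_{n_j}(\delta_j^2),
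\end{equation}
where $\lambda_1,\dots,\lambda_m$ are real and nonzero, and $\lambda_0\ne0$ if $m=0$. The degrees of freedom $n$, $n_j$ may be any real numbers $\ge1$. We study
\begin{equation}\label{eq:intro03}
T=\Pr(X>x),\quad x\in\RR,
\end{equation}
and we assume that $T>0$. The lower tail is the case $-X$, $-x$. Ratios are included, because $\Pr(X_1/X_2>x)=\Pr(X_1-xX_2>0)$ when $X_2>0$. In this way \eqref{eq:intro03} contains the Marcum $Q$-function and the singly and doubly noncentral beta and $F$ distributions.

Gil, Segura and Temme \cite{GST23} derived integral representations of $F_n(x;\delta)$, and asymptotic expansions for several ranges of large $\delta$, $x$ and $n$; see \cite{GST19} for the noncentral beta distribution. The accuracy of these expansions is examined numerically, and the remaining values of the parameters are left to series and quadrature, as in \cite{Wit}. The standard methods for \eqref{eq:intro03} are those of Imhof \cite{Imhof} and Davies \cite{Davies}, which control the absolute error. Helstrom \cite{Hel} placed the saddle point by including the pole of the inversion integral in the phase, and Rice \cite{Rice} integrated numerically along paths through this saddle point. We use both ideas. For closed-form saddle point approximations see \cite{Kuonen}, and for a recent survey \cite{Ahmed}. Das \cite{Das} compares old and new methods and recommends different ones for different tails and types of forms. We know of no earlier method with a proved rate of convergence of the relative error that is independent of all parameters.

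In Section~\ref{sec:transf} we prove the mapping theorem on which everything rests. Section~\ref{sec:realint} turns it into real integrals for $T$, $F_n$ and $G_n$, and locates $T$ within a factor $9$. In Section~\ref{sec:approx} we obtain the approximation
\begin{equation}\label{eq:intro04}
T\approx\frac{h\,e^{\phi(c)}}{\pi}\sum_{k=1}^N\frac{\sinh kh}{\cosh^2kh}\,\Im s_k,\qquad e^{\phi(s_k)}=\frac{e^{\phi(c)}}{\cosh kh},
\end{equation}
where $\phi$ is the elementary function \eqref{eq:real01} and $c$ is its saddle point. With $h=\pi\sqrt{3/N}$ and $N\ge30$ the relative error is at most $6N^{3/2}e^{-\pi\sqrt{N/3}}$, for every $X$ and every $x$. In Section~\ref{sec:geom} we give a rule that converges geometrically for each fixed $m$, in particular for all distributions named above, and we prove the lower bound. The computation of the points $s_k$ is treated in Section~\ref{sec:num}.

\section{The transformation to a standard form}\label{sec:transf}

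Let $\HH$ be the open upper half-plane. For $I=(0,\beta)$, $0<\beta\le\infty$, put $\Omega(I)=(\CC\setminus\RR)\cup I$. We denote by ${\cal K}(I)$ the cone of all locally uniform limits in $\Omega(I)$ of rational functions
\begin{equation}\label{eq:tr01}
f(s)=A_0+A_1s+A_2s^2+\sum_j\frac{d_j}{\tau_j-s},\quad A_2\ge0,\quad \tau_j\notin\overline I,\quad d_j\tau_j>0,
\end{equation}
with real coefficients and poles. These are the operator convex functions on $I$, but we do not need this fact. Logarithms, always taken with their principal values, belong to the cone because, up to real constants,
\begin{equation}\label{eq:tr02}
-\ln(\tau_0-s)=\int_{\tau_0}^\infty\frac{d\tau}{\tau-s},\qquad
-\ln(s-\tau_0)=-\int_{-\infty}^{\tau_0}\frac{d\tau}{\tau-s},
\end{equation}
with $\tau_0\ge\beta$ in the first formula and $\tau_0\le0$ in the second. To obtain convergence, the value of the integrand at a fixed point of $I$ is subtracted.

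\begin{theorem}\label{th:map}
Let $a,b>0$, $f\in{\cal K}(I)$ and
\begin{equation}\label{eq:tr03}
\phi(s)=f(s)-a\ln s-b\ln(1-s/\beta),\qquad \phi_*(t)=-a\ln t-b\ln(1-t),
\end{equation}
where the last term of $\phi$ is absent if $\beta=\infty$. Assume that $\phi$ has a minimum at $c\in I$, and let $t_0=a/(a+b)$. Then the increasing function $s(t)$, $0<t<1$, defined by
\begin{equation}\label{eq:tr04}
\phi(s)-\phi(c)=\phi_*(t)-\phi_*(t_0)
\end{equation}
extends to a univalent function in $\Omega((0,1))$ that maps $\HH$ into $\HH$. For $t\in\HH$ the value $s(t)$ is the only root of \eqref{eq:tr04} in $\HH$. There is a probability measure $\nu$ on $[-1/t_0,1/(1-t_0)]$ such that
\begin{equation}\label{eq:tr05}
s(t)=c+s'(t_0)\int\frac{t-t_0}{1-\zeta(t-t_0)}\,\nu(d\zeta),\qquad s'(t_0)=\sqrt{\frac{\phi_*''(t_0)}{\phi''(c)}}.
\end{equation}
\end{theorem}

Transformations such as \eqref{eq:tr04} are the usual starting point of uniform asymptotics \cite{Temme}. Their singularities arise from the other saddle points of $\phi$, and these may be numerous and complex. The theorem says that none of them interferes. The paths of steepest descent for phase functions of this kind were studied by Kwa\'snicki \cite{Kwa}, under the name of spines of Rogers functions, and the factorisation in Step~2 below belongs to that theory. The main point of our proof is Step~1.

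\begin{proof}
We first take $f$ rational, as in \eqref{eq:tr01}. Put $\psi=\phi-\phi(c)$ and
\[
\Sigma=\{v:-\pi a<\Im v<\pi b\}\setminus[0,\infty),\qquad U=\{s\in\HH:\psi(s)\in\Sigma\}.
\]

\emph{Step 1: there are no saddle points in $U$.} Let $s=\xi+iy$, $y>0$. We have $\Im(\tau-s)^{-2}=2y(\tau-\xi)/|\tau-s|^4$. Hence \eqref{eq:tr01} and \eqref{eq:tr02} give $\Im\phi'(s)>0$ for $0\le\xi\le\beta$. For the other values of $\xi$ put $\alpha=\beta$ if $\xi>\beta$ and $\alpha=0$ if $\xi<0$, and define
\[
{\cal L}[F]=\Im F(s)-y\Re F'(s)+\frac{y^2}{\xi-\alpha}\Im F'(s).
\]
Direct computation gives ${\cal L}[1]={\cal L}[s]=0$ and
\begin{equation}\label{eq:tr06}
{\cal L}[s^2]=\frac{2y^3}{\xi-\alpha},\qquad
{\cal L}\left[\frac1{\tau-s}\right]=\frac{\tau-\alpha}{\xi-\alpha}\,\frac{2y^3}{|\tau-s|^4}.
\end{equation}
Every term of $\phi$ therefore contributes to ${\cal L}[\phi]$ with the sign of $\xi-\alpha$, or not at all. The integral of the last expression in \eqref{eq:tr06} over $\tau\in\RR$ equals $\pi$. If $\xi>\beta$ the integrand is negative for $\tau<\beta$, so that ${\cal L}[-\ln(\beta-s)]>\pi$ by \eqref{eq:tr02}, and ${\cal L}[\phi]>\pi b$. If $\xi<0$ the integrand is negative for $\tau>0$, so that ${\cal L}[-\ln s]<-\pi$ and ${\cal L}[\phi]<-\pi a$. At a saddle point ${\cal L}[\phi]=\Im\psi(s)$, and so $s\notin U$.

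\emph{Step 2: $\psi$ maps $U$ conformally onto $\Sigma$.} On $I$ we have $\psi\ge0$. At $0$, $\beta$, $\infty$ and the poles $\tau_j$ we have $|\psi|\to\infty$. At all other real points the boundary value of $\Im\psi$ is $-\pi a$ or $\pi b$. Hence $\psi:U\to\Sigma$ is proper, and by Step~1 it is a covering.

To count the sheets, note that the difference quotient of $d/(\tau-s)$ at $c$ is $d/((\tau-c)(\tau-s))$, with $d/(\tau-c)>0$. It follows that $\psi(s)/(s-c)\in\HH$ for $s\in\HH$. Thus $\psi(s)$ is a product of two numbers in $\HH$, and $\psi(s)\notin[0,\infty)$. In particular, $c$ is the only zero of $\psi$ in $\overline\HH$. As $v\uparrow0$ all preimages of $v$ in $\HH$ tend to $c$, and near the double zero $c$ there is exactly one. So there is one sheet.

\emph{Step 3.} The function $\phi_*-\phi_*(t_0)$ is the special case $f=0$, $\beta=1$, and it maps all of $\HH$ into $\Sigma$, hence conformally onto $\Sigma$. Composition with $\psi^{-1}$ gives a univalent map of $\HH$ into $\HH$, whose value is the only root of \eqref{eq:tr04} in $\HH$. The real solution $s(t)$ is analytic on $(0,1)$, with $s'>0$. Its local continuation sends $\HH$ into $\HH$, and therefore agrees with this map. Reflection gives a univalent function in $\Omega((0,1))$.

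For general $f$ choose rational $f_k\to f$. The minima of the corresponding $\phi_k$ converge to $c$. The maps are univalent, and their values and derivatives at $t_0$ converge, the latter to a positive number. They form a normal family. Any limit is univalent, preserves $\HH$ and solves \eqref{eq:tr04}. Two different roots of \eqref{eq:tr04} in $\HH$ would, by Hurwitz's theorem, give two roots for $\phi_k$, which is impossible.

Finally, \eqref{eq:tr05} is Nevanlinna's representation of a nonconstant Pick function (an analytic map of $\HH$ into $\HH$) that is real and analytic on an interval; see \cite[Section~V.4]{Bhatia}.
\end{proof}

The parameters $a$ and $b$ may always be decreased, by moving part of the logarithms into $f$. We shall apply the theorem to one and the same $\phi$ with two different choices.

\section{Real integral representations}\label{sec:realint}

\subsection{Quadratic forms}

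For the variable $X$ in \eqref{eq:intro02} let
\begin{equation}\label{eq:real01}
\phi(s)=\tfrac12\lambda_0^2s^2+\sum_{j=1}^m\left(\frac{\delta_j^2\lambda_js}{1-2\lambda_js}-\frac{n_j}2\ln(1-2\lambda_js)\right)-xs-\ln s,
\end{equation}
so that $e^{\phi(s)}=s^{-1}{\rm E}\,e^{s(X-x)}$. Let $\beta$ be the smallest positive number among $1/(2\lambda_1),\dots,1/(2\lambda_m)$, with $\beta=\infty$ if there is none. The function $\phi$ is strictly convex on $(0,\beta)$ and tends to $+\infty$ at both ends; for $\beta=\infty$ this follows from $T>0$. We denote its minimum point by $c$ and put
\begin{equation}\label{eq:real02}
\sigma=\phi''(c)^{-1/2},\qquad\Lambda=\sigma e^{\phi(c)}.
\end{equation}
Because $n_j\ge1$, Theorem~\ref{th:map} applies for all $a\le1$, $b\le\frac12$. In particular, for $w>0$ the equation
\begin{equation}\label{eq:real03}
\phi(S)=\phi(c)-\ln\cosh w
\end{equation}
has exactly one root $S(w)$ in $\HH$.

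\begin{theorem}\label{th:rep}
We have
\begin{equation}\label{eq:real04}
T=\frac{e^{\phi(c)}}\pi\int_0^\infty\frac{\sinh w}{\cosh^2w}\,\Im S(w)\,dw,\qquad \tfrac19\Lambda\le T\le\Lambda .
\end{equation}
The function $S$ is univalent in $|\Im w|<\frac12\pi$. For $w\ge0$ it satisfies
\begin{equation}\label{eq:real05}
\Im S(w)=\sigma\int_{-1}^1\frac{\sinh w}{1+\zeta^2\sinh^2w}\,\nu(d\zeta),\qquad |S(w)-c|\le\sigma e^{2w/3},
\end{equation}
where $\nu$ is a probability measure, and $|S'(w)|\le C\sigma e^{2w/3}$ with an absolute constant $C$.
\end{theorem}

The upper bound $T\le\Lambda$ is attained for $X=\chi_1^2$, $x=0$.

\begin{proof}
First take $a=b=\frac12$ and $t=\frac12(1+i\sinh w)$. This maps the strip conformally onto $\Omega((0,1))$, and $\phi_*(t)-\phi_*(\frac12)=-\ln\cosh w$. So $S(w)=s(t)$ is univalent, and \eqref{eq:tr05}, with $\zeta$ rescaled, gives the first formula in \eqref{eq:real05}.

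For the rest of the proof take $a=1$, $b=\frac12$, with the corresponding $s(t)$ and measure $\widetilde\nu$ on $[-\frac32,3]$. Then $t_0=\frac23$, $e^{\phi_*(t_0)}=\frac32\sqrt3$ and $s'(t_0)=\frac32\sqrt3\,\sigma$. On the hyperbola
\[
t=\tfrac23+v,\qquad v=\tfrac13\left(\cosh\tfrac23w-1\right)+\tfrac i{\sqrt3}\sinh\tfrac23w,
\]
we have $\frac{27}4t^2(1-t)=\cosh^2w$. By the uniqueness of the root, $S(w)=s(\frac23+v)$. For real $\zeta$ we have $|1-\zeta v|\ge\Im v/|v|\ge\frac12\sqrt3$. Hence \eqref{eq:tr05} gives $|S-c|\le\frac43s'(t_0)\Im v=2\sigma\sinh\frac23w$, and likewise the bound for $S'$.

The Laplace inversion formula reads
\begin{equation}\label{eq:real06}
T=\frac1\pi\Im\int_c^{c+i\infty}e^{\phi(s)}\,ds,
\end{equation}
and we move the path onto $S(w)$. A finite limit point of $S(w)$ as $w\to\infty$ would have to be a point $1/(2\lambda_j)$, approached with $\Re(1-2\lambda_js)<0$, because $\Re\phi\to-\infty$. But there $\liminf|\Im\phi|\ge\frac14\pi$. So $S(w)\to\infty$. Consider the arc with centre $c$ from $S(w)$ to the vertical line. If $\lambda_0\ne0$, then $\arg S\to\frac12\pi$ by \eqref{eq:real03}, and $e^\phi$ is exponentially small on the arc. If $\lambda_0=0$, then \eqref{eq:real03} implies $x\Re(s-c)\ge0$ on the arc for large $w$, and $e^\phi=\bigO(|s|^{-3/2})$. In both cases the arc gives no contribution in the limit. Integration by parts now gives the integral in \eqref{eq:real04}.

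In the variable $t$ we obtain from \eqref{eq:tr05}
\[
T=\Lambda\int k(\zeta)\,\widetilde\nu(d\zeta),\qquad
k(\zeta)=\frac1{2\pi i}\int\frac{dt}{t\sqrt{1-t}\,\left(1-\zeta(t-\frac23)\right)^2},
\]
where the path is the complete hyperbola, directed upwards. We close it to the left. For $0\le\zeta\le3$ only the pole $t=0$ contributes, and $k=(1+\frac23\zeta)^{-2}\in[\frac19,1]$. For $\zeta<0$ there is also a double pole at $\frac23+1/\zeta=1-\omega^2$, $\omega\ge1$, and the residues add up to
\[
k=\left(1-\frac1{3\omega^2}\right)^2\frac{\omega(2\omega+1)}{2(\omega+1)^2}.
\]
Both factors increase with $\omega$, and so $k\in[\frac16,1)$.
\end{proof}

\subsection{The noncentral $t$-distribution}

It costs nothing to replace $x^2\chi_n^2/n$ in \eqref{eq:intro01} by
\[
Q=\sum_{j=1}^m\lambda_j\chi^2_{n_j}(\delta_j^2),\quad \lambda_j>0,\quad m\ge1.
\]
We put $G=\Pr(Z+\delta>\sqrt Q)$, $F=1-G$, and
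\[
T_\pm=\Pr\left(\pm\left((Z+\delta)^2-Q\right)>0\right),\qquad R=\Pr\left(Z>|\delta|+\sqrt Q\right).
\]
The $T_\pm$ are of the form \eqref{eq:intro03}. Splitting the events according to the sign of $Z+\delta$, we find
\begin{equation}\label{eq:real07}
\begin{array}{llll}
F=T_-+R,&G=T_+-R,&R\le G,&\quad\delta\ge0,\\[3pt]
F=1-R,&G=R,&R\le F,&\quad\delta<0.
\end{array}
\end{equation}
For $Q=x^2\chi_n^2/n$ these are the decompositions of \cite[Section~3]{GST23}, where the next lemma is also found in another variable. In each formula of \eqref{eq:real07} the sum of the moduli of the terms is at most three times the result. Negative $x$ is covered by $F_n(x;\delta)=G_n(-x;-\delta)$, and $x=0$ by \eqref{eq:intro02} with $m=0$.

\begin{lemma}\label{lem:R}
Let $J(u)=(2u-1)/\sqrt{u(1-u)}$ and
\begin{equation}\label{eq:real08}
\Phi(u)=\frac{\delta^2}{2u}+\sum_{j=1}^m\left(\frac{n_j}2\ln\frac{1+\lambda_j-u}{1-u}+\frac{\delta_j^2\lambda_j}{2(1+\lambda_j-u)}\right)-\ln\left(u(1-u)\right).
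\end{equation}
Then $R=\frac1\pi\int_0^1e^{-\Phi(u)}\,dJ(u)$.
\end{lemma}

\begin{proof}
We use Behnad's extension \cite{Behnad} of Craig's formula: for $A,B\ge0$,
\[
\Pr(Z>A+B)=\frac1{2\pi}\int_0^1\exp\left(-\frac{A^2}{2u}-\frac{B^2}{2(1-u)}\right)\frac{du}{\sqrt{u(1-u)}}.
\]
To verify it, put $u=v^2/(1+v^2)$, differentiate with respect to $B$, and use $B\int_0^\infty e^{-(A/v-Bv)^2/2}dv=\sqrt{\pi/2}$. Now take $A=|\delta|$, $B=\sqrt Q$, average over $Q$, and note that $J'(u)=\frac12(u(1-u))^{-3/2}$.
\end{proof}

Let $u_0$ be the minimum point of the convex function $\Phi$. For $\ell>0$ let $u_-(\ell)<u_+(\ell)$ be the two roots in $(0,1)$ of $\Phi(u)=\Phi(u_0)+\ell$, and put
\[
\Delta(\ell)=J(u_+(\ell))-J(u_-(\ell)),\qquad I_0=\int_0^\infty e^{-\ell}\Delta(\ell)\,d\ell=\pi e^{\Phi(u_0)}R .
\]
The last equality follows from Lemma~\ref{lem:R} and Fubini's theorem.

\begin{theorem}\label{th:repR}
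With $D(w)=\Delta(2\ln\cosh w)$ we have
\begin{equation}\label{eq:real09}
R=\frac{2e^{-\Phi(u_0)}}\pi\int_0^\infty\frac{\sinh w}{\cosh^3w}\,D(w)\,dw,\qquad
D(w)=\int_{-1}^1\frac{\tanh w}{1-\zeta^2\tanh^2w}\,\nu(d\zeta),
\end{equation}
where $\nu$ is a finite positive measure. Moreover,
\begin{equation}\label{eq:real10}
\Delta(\ell)\le9\,\ell\,e^{\ell/2}I_0,\quad \ell\ge1.
\end{equation}
\end{theorem}

\begin{proof}
The first formula is a change of variable in $I_0$. The logarithm in the sum in \eqref{eq:real08} equals $\int_1^{1+\lambda_j}d\tau/(\tau-u)$. So Theorem~\ref{th:map} applies to $\Phi$ with $a=b=\beta=1$, and the two roots are $s(\frac12(1\pm\tanh w))$. The function $J$ is a Pick function, since
\[
J\left(\tfrac12(1+z)\right)=\frac2\pi\int_{-1}^1\frac z{1-\zeta z}\,\frac{d\zeta}{\sqrt{1-\zeta^2}} .
\]
Hence $J(s(\frac12(1+z)))$ is a Pick function that is real on $(-1,1)$. The odd part of its Nevanlinna representation gives the formula for $D$.

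The functions $\Phi(u)+\ln u$ and $\Phi(u)+\ln(1-u)$ are convex. They lie above their tangents at $u_0$, which means that
\begin{equation}\label{eq:real11}
\Phi(u)-\Phi(u_0)\ge\rho-1-\ln\rho\quad\text{for }\rho=\frac u{u_0}\text{ and for }\rho=\frac{1-u}{1-u_0}.
\end{equation}
Write $u_+(\ell)=u_0+(1-u_0)y_\ell$. Then $1-y_\ell\ge e^{-\ell-1}$ by \eqref{eq:real11}, and $y_\ell\le\ell y_1$ by convexity. The factor $u^{-3/2}$ in $J'$ is decreasing, and therefore
\[
\frac{J(u_+(\ell))-J(u_0)}{J(u_+(1))-J(u_0)}\le\frac{\int_0^{y_\ell}(1-y)^{-3/2}dy}{\int_0^{y_1}(1-y)^{-3/2}dy}\le\frac{2y_\ell}{y_1\sqrt{1-y_\ell}}\le2\ell e^{(\ell+1)/2}.
\]
The same holds for $u_-$. Since $I_0\ge e^{-1}\Delta(1)$ and $2e^{3/2}<9$, we obtain \eqref{eq:real10}.
\end{proof}

\section{An approximation for all values of the parameters}\label{sec:approx}

We apply the trapezoidal rule to \eqref{eq:real04} and \eqref{eq:real09}; for this rule in the computation of special functions see \cite[Chapter~5]{GST07}. Define
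\begin{equation}\label{eq:app01}
\begin{aligned}
T_{h,N}&=\frac{h\,e^{\phi(c)}}\pi\sum_{k=1}^N\frac{\sinh kh}{\cosh^2kh}\,\Im S(kh),\\
R_{h,N}&=\frac{2h\,e^{-\Phi(u_0)}}\pi\sum_{k=1}^N\frac{\sinh kh}{\cosh^3kh}\,D(kh).
\end{aligned}
\end{equation}
All terms are positive.

\begin{theorem}\label{th:main}
Let $0<h\le1$, $Nh\ge5$ and
\begin{equation}\label{eq:app02}
E(h,N)=900\,h^{-3}e^{-\pi^2/h}+18\,e^{-Nh/3}.
\end{equation}
Then, for all values of the parameters,
\begin{equation}\label{eq:app03}
|T_{h,N}-T|\le E(h,N)\,T,\qquad|R_{h,N}-R|\le E(h,N)\,R.
\end{equation}
For $N\ge30$ and $h=\pi\sqrt{3/N}$ we have $E(h,N)\le6N^{3/2}e^{-\pi\sqrt{N/3}}$.
\end{theorem}

The reason is that both integrands are positive mixtures of the functions
\[
g_\zeta(w)=\frac{\tanh^2w}{1+\zeta^2\sinh^2w},\quad -1\le\zeta\le1.
\]
The parameters affect only the mixing measure, and so it is enough to test the rule on $g_\zeta$.

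\begin{lemma}\label{lem:trap}
For $0<|\zeta|\le1$ and $0<h\le1$,
\[
\left|h\sum_{k=1}^\infty g_\zeta(kh)-\int_0^\infty g_\zeta(w)\,dw\right|\le900\,h^{-3}e^{-\pi^2/h}\int_0^\infty g_\zeta(w)\,dw .
\]
\end{lemma}

\begin{proof}
By continuity we may assume that $|\zeta|=1/\cosh\rho$, $\rho>0$. Then
\[
\tanh^2\!\rho\;g_\zeta(w)=\frac{2\cosh^2\rho}{\cosh2w+\cosh2\rho}-\frac1{\cosh^2w},
\]
and the Fourier transform of the right-hand side is $\pi(\coth\rho\,\sin\omega\rho-\omega)/\sinh\frac12\pi\omega$. With $\kappa=\sin(\omega\rho)/(\omega\rho)$ this gives
\[
\frac{\widehat g_\zeta(\omega)}{\widehat g_\zeta(0)}=\frac{\frac12\pi\omega}{\sinh\frac12\pi\omega}\left(\kappa-\frac{1-\kappa}{\rho\coth\rho-1}\right).
\]
The function $\rho\coth\rho-1=\sum_{k\ge1}2\rho^2/(\rho^2+\pi^2k^2)$ is increasing, and its quotient by $\rho^2$ is decreasing. Hence it is at least $0.31\min(1,\rho^2)$. For $\omega\ge2\pi$ we also have $0\le1-\kappa\le\frac16\omega^2\min(1,\rho^2)$. The modulus of the last factor is thus at most $1+\omega^2/1.86\le0.57\omega^2$. Since $g_\zeta$ is even and $g_\zeta(0)=0$, Poisson's summation formula bounds the relative error by
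\[
\frac{1.14\,\pi}{1-e^{-2\pi^2}}\sum_{k=1}^\infty\left(\frac{2\pi k}h\right)^3e^{-\pi^2k/h}<900\,h^{-3}e^{-\pi^2/h}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By \eqref{eq:real05} the integrand in \eqref{eq:real04} is $\sigma\int g_\zeta\,\nu(d\zeta)$. The integrand in \eqref{eq:real09} is $\int g_{\sqrt{1-\zeta^2}}\,\nu(d\zeta)$. Both are integrable and $g_0$ is not, so $g_0$ carries no mass. Integrating Lemma~\ref{lem:trap} with respect to $\nu$, we see that the first term of \eqref{eq:app02} bounds the relative error of both infinite sums.

Put $W=Nh$. By \eqref{eq:real05} the integrand in \eqref{eq:real04} is at most $2\sigma e^{-w/3}$. The terms with $k>N$ therefore contribute at most $(6/\pi)\Lambda e^{-W/3}$, and $\Lambda\le9T$ with $54/\pi<18$. For $R$ and $w\ge5$, \eqref{eq:real10} gives $2D(w)\sinh w/\cosh^3w\le72we^{-w}I_0$. The relative contribution of the terms with $k>N$ is at most $72(W+1)e^{-W}\le18e^{-W/3}$. The last assertion follows by substitution.
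\end{proof}

From \eqref{eq:real07} we conclude:

\begin{corollary}\label{cor:t}
With the sums \eqref{eq:app01} in \eqref{eq:real07}, both $F_n(x;\delta)$ and $G_n(x;\delta)$ are obtained with relative error at most $3E(h,N)$, for all real $x$ and $\delta$ and all $n\ge1$. The same is true for $F$ and $G$ with general $Q$.
\end{corollary}

\begin{remark}
Let $Y$ be a nondegenerate normal vector, $l$ a linear form, $A$ a positive semidefinite matrix and $x>0$. The form $l(Y)^2-x^2Y^TAY$ has at most one positive eigenvalue. After diagonalisation the event $l(Y)>x\sqrt{Y^TAY}$ is therefore, apart from trivial cases, of the type $Z+\delta>\sqrt Q$. So the corollary also covers the doubly noncentral $t$-distribution, Welch's statistic, and $t$-statistics of correlated observations.
\end{remark}

\section{Geometric convergence}\label{sec:geom}

For a relative error $e^{-p}$ Theorem~\ref{th:main} uses $\bigO(p^2)$ terms. Fewer are needed when the rule is adapted to the sizes of the $\lambda_j$. In this section $C$ and $c_0$ denote positive absolute constants, not always the same, and the constants in $\bigO$-terms are absolute.

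\subsection{A composite Gauss rule}

\begin{theorem}\label{th:geom}
Let $p\ge1$. The rules constructed below give $T$ with relative error at most $e^{-p}$ from
\begin{equation}\label{eq:geom01}
N\le C\,p\,\min\left(m+1,\sqrt p\right)
\end{equation}
values of $e^{\phi}$, and they give $R$ with the same accuracy from $N\le C(m+1)p$ values of $e^{-\Phi}J'$. In particular, $N$ terms give both tails of the noncentral $t$, $F$, beta and $\chi^2$ distributions with relative error at most $Ce^{-c_0N}$, uniformly in all parameters.
\end{theorem}

We use two rules with $q$ nodes. The first is for \emph{short pieces}. Suppose that $g$ is analytic, with $|g|\le B$, in the disc of radius $\ell$ about the midpoint of an interval of length $\ell$. Comparison with the Taylor polynomial shows that the error of the Gauss--Legendre rule is at most $4B\ell\,4^{-q}$.

The second, a Gauss rule for Laurent polynomials \cite{JT}, is for \emph{long pieces}. Consider $\int_{y'}^{y''}y^{-A}g(y)\,dy$, where $g$ is single-valued and analytic, with $|g|\le B$, in the annulus $\frac12y'\le|y|\le2y''$. The Gauss rule for the weight $y^{-A-q}$, applied to $y^qg(y)$, has positive weights and is exact for $g=y^k$, $-q\le k<q$. On $[y',y'']$ the other terms of the Laurent series of $g$ add up to at most $3B2^{-q}$. So the error is at most $6B2^{-q}\int_{y'}^{y''}y^{-A}dy$, however large $y''/y'$ is.

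\begin{proof}
Let $L=6p+C$ with $C$ large. We take $q=\bigO(L)$ so large that $2^{-q}$ outweighs all factors $e^{\bigO(L)}$ below. Put
\[
\psi(z)=\phi(c+\sigma z)-\phi(c)=\tfrac12\gamma z^2+\sum_{j=0}^m\left(\frac{d_jb_j^2z^2}{1-b_jz}-a_j\left(\ln(1-b_jz)+b_jz\right)\right).
\]
Here $\gamma=\lambda_0^2\sigma^2$, $a_0=1$, $b_0=-\sigma/c$, $d_0=0$, and for $j\ge1$
\[
a_j=\tfrac12n_j,\qquad b_j=\frac{2\lambda_j\sigma}{1-2\lambda_jc},\qquad d_j=\frac{\delta_j^2}{2(1-2\lambda_jc)}\ge0 .
\]
From $\psi''(0)=1$ we get $|b_j|\le\sqrt2$. Since $-\ln(1-bz)-bz=\int_0^b\zeta z^2(1-\zeta z)^{-1}d\zeta$, we can write
\begin{equation}\label{eq:geom02}
\psi(z)=\int\frac{z^2}{1-\zeta z}\,\mu(d\zeta),
\end{equation}
with a positive measure $\mu$ of mass $\frac12$ on $[-\sqrt2,\sqrt2]$. In particular, $|\psi|\le C$ for $|z|\le\frac12$. By \eqref{eq:real04} it suffices to compute $T/\Lambda$ with absolute error $\bigO(e^{-L/6})$.

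\emph{Step 1: the contour.} Let $z_1=re^{i\theta_1}\in\HH$ be the root of $\psi(z)=-L$. By Theorem~\ref{th:rep} we have $\frac12<r\le Ce^{2L/3}$, and the path of steepest descent beyond $z_1$ contributes $\bigO(e^{-L/3})$. Because $\psi(z_1)=\psi(\bar z_1)$, Newton's interpolation formula and \eqref{eq:geom02} give
\begin{equation}\label{eq:geom03}
\psi(z)=-L+\frac L{r^2}(z-z_1)(z-\bar z_1)\int\frac{\mu_1(d\zeta)}{1-\zeta z},\qquad
\mu_1(d\zeta)=\frac{r^2\mu(d\zeta)}{L|1-\zeta z_1|^2}.
\end{equation}
Taking $z=0$ we see that $\mu_1$ is a probability measure. Hence
\begin{equation}\label{eq:geom04}
|\psi(z)|\le CL\quad\text{if }|z|\le4r,\ |\sin\arg z|\ge\tfrac1{10}.
\end{equation}
We integrate from $0$ to $ir$, and then along the circle $z=re^{i\theta}$ towards $z_1$. Suppose that $\theta_1\le\frac12\pi$; the other case is symmetric. For $\theta_1\le\theta\le\frac12\pi$, \eqref{eq:geom03} gives
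\[
\Re\psi=-L+2L(\cos\theta-\cos\theta_1)\int\Re\frac{\mu_1(d\zeta)}{e^{-i\theta}-\zeta r}\le-L+L\tan\tfrac12\theta .
\]
We stop at $\theta=\max(\theta_1,2\arctan\frac16)$. The omitted arc contributes $\bigO(re^{-5L/6})=\bigO(e^{-L/6})$. By \eqref{eq:geom04} the remaining arc consists of a bounded number of short pieces in the variable $\theta$, with $B=e^{\bigO(L)}$.

\emph{Step 2: the segment.} Put $z=iy$, and cut $[0,r]$ at the points $2^{-k}r$ until the interval at the origin has length at most $\frac14$. All intervals are short pieces with $B=e^{\bigO(L)}$. Call an interval $[y,2y]$ \emph{occupied} if $[\frac14y,8y]$ contains one of the numbers $1/|b_j|$. At most $C(m+1)$ intervals are occupied. Also, if the $1/|b_j|$ meet $K$ of the intervals $(2^{1-k}r,2^{2-k}r]$, $k\ge0$, then by \eqref{eq:geom04}
\[
CL\ge-\Re\psi(4ir)\ge\tfrac14\sum_j\ln(1+16b_j^2r^2)\ge\tfrac14K(K-1)\ln2 .
\]
So at most $C\sqrt L$ intervals are occupied.

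We merge each run of unoccupied intervals into one piece $[y',y'']$. In its annulus $|1-b_jz|\ge\frac12\max(1,|b_jz|)$ for all $j$, and so
\[
|z^2\psi''(z)|\le8\gamma|z|^2+8\sum_j(a_j+2d_j)\min(1,|b_jz|^2)\le-32\Re\psi(i|z|)\le CL .
\]
On the imaginary axis $|\psi|+|z\psi'|\le CL$, by \eqref{eq:geom04} and Cauchy's inequality. Integrating along circles we find $\Re\psi\le CL$ in the whole annulus. Let $A$ be the fractional part of the sum of the $a_j$ with $|b_j|y'>1$. Then $y^Ae^{\psi(iy)}$ is single-valued there, and $[y',y'']$ is a long piece with $B=e^{\bigO(L)}$. The total number of pieces is $\bigO(\min(m+1,\sqrt L))$, and this proves \eqref{eq:geom01}.

\emph{Step 3: the integral for $R$.} Now let $\psi=\Phi-\Phi(u_0)$ and $u_\pm=u_\pm(L)$. By \eqref{eq:real10} the restriction of $I_0=\int_0^1e^{-\psi}dJ$ to $[u_-,u_+]$ causes a relative error $\bigO(Le^{-L/2})$. By \eqref{eq:real11} each of $u$, $1-u$ and $J'$ varies on this interval by a factor $e^{\bigO(L)}$. Thus $I_0\ge e^{-CL}(u_+-u_-)J'(u_0)$, and it again suffices to bound $-\Re\psi$ by $CL$ in the discs and annuli.

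With $y=1-u$ we have
\[
\Phi''=\frac{\delta^2}{u^3}+\frac1{u^2}+\frac1{y^2}+\sum_j\left(\frac{n_j\lambda_j(2y+\lambda_j)}{2y^2(y+\lambda_j)^2}+\frac{\delta_j^2\lambda_j}{(y+\lambda_j)^3}\right).
\]
For $u\in[u_-,u_+]$ let $\rho=\min(u,1-u,u_+-u_-)$. In the disc of radius $\frac12\rho$ about $u$ the modulus of each term varies by a bounded factor. On one of the two real radii of this disc $0\le\psi\le L$. It follows that $\rho^2\Phi''(u)+\rho|\Phi'(u)|\le CL$, and that $|\psi|\le CL$ in the disc. Cut $[u_-,u_+]$ at the points $2^{-k}$ and $1-2^{-k}$. Each half of a resulting interval is then a short piece.

We merge the complete dyadic intervals with $u\le\frac14$ into one piece. We merge those with $y\le\frac14$ into runs, as in Step~2, with $\lambda_j$ in place of $1/|b_j|$. In the annuli the formula for $\Phi''$ gives $|\Phi''(u)|\le C\Phi''(|u|)$ and $|\Phi''(1-y)|\le C\Phi''(1-|y|)$, respectively. Integrating along circles from the real discs we obtain $|\Re\psi|\le CL$. The integrand is a real power of $u$, or of $y$, times a single-valued function. So these are long pieces, and there are $\bigO(m+1)$ pieces in all. The last assertion of the theorem follows from \eqref{eq:real07}, since $m\le2$ for the distributions mentioned.
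\end{proof}

\subsection{A lower bound}

Let ${\cal F}_m$ be the family of central forms
\[
X=\sum_{j=1}^m\left(\frac{\chi_2^2}{2t_j}-\frac{\chi_2^2}{2t_j'}\right),\qquad t_j,t_j'\in[2^j,2^{j+1}],
\]
with $2m$ independent variables, and let $M_X(s)={\rm E}\,e^{sX}$, continued as a rational function. For $m\le p$ one fixed rule with $\bigO(mp)$ nodes gives $\Pr(X>0)$ with error $e^{-p}$ for the whole family. To see this, use the line $s=1+iy$, with short dyadic pieces up to $|y|=2^{m+4}$ and long pieces from there to $|y|=e^{Cp}$; in all discs and annuli $|M_X(s)/s|\le C^m$. The next theorem shows that no fixed rule does better. For $m$ of order $\sqrt p$ it gives $N\ge c_0p^{3/2}$, so that both parts of \eqref{eq:geom01} are matched.

\begin{theorem}\label{th:lower}
Let $p\ge C$ and $1\le m\le c_0\sqrt p$. Suppose that complex numbers $s_k$, $\omega_k$ satisfy
\[
\left|\Pr(X>0)-\sum_{k=1}^N\omega_kM_X(s_k)\right|\le e^{-p}\quad\text{for all }X\in{\cal F}_m .
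\]
Then $N\ge c_0mp$.
\end{theorem}

The use of Blaschke products with geometrically spaced zeros goes back to Newman \cite{Newman}.

\begin{proof}
Put $q=\lfloor N/m\rfloor+2$ and $\Pi(s)=\prod_{j=1}^m(1-s/2^j)^{-1}$. Let $\Gamma=\{2^{k/q}:q\le k<(m+1)q\}$, and let $\Gamma'$ be $\Gamma$ without the powers of $2$. Then $\Gamma'$ has $m(q-1)>N$ elements.

The choice $t_j=t_j'=2^j$ gives $M_X=\Pi(s)\Pi(-s)$. Replacing one $t_j$ by $t\in\Gamma'$ in the same octave, or one $t_j'$ by $t'\in\Gamma'$, multiplies this by
\[
1+\left(1-\frac t{2^j}\right)\frac s{t-s}\qquad\text{or}\qquad\frac{t'}{2^j}+\left(1-\frac{t'}{2^j}\right)\frac{t'}{t'+s}.
\]
Hence $s\,\Pi(s)\Pi(-s)/((t-s)(t'+s))$ is a linear combination of four functions $M_X$, with coefficients $\bigO(q^2)$. By the inversion formula the same combination of the probabilities equals
\[
A_{t,t'}=\frac1{2\pi}\int_{-\infty}^\infty\frac{|\Pi(iy)|^2\,dy}{(t-iy)(t'+iy)} .
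\]
The rule approximates the entries of this matrix, with errors $\bigO(q^2e^{-p})$, by those of a matrix of rank at most $N$. So there is a unit vector $(v_t)_{t\in\Gamma'}$ such that $f(s)=\Pi(s)\sum_tv_t/(t-s)$ satisfies
\begin{equation}\label{eq:geom05}
\|f\|^2=\frac1{2\pi}\int_{-\infty}^\infty|f(iy)|^2dy\le Cmq^3e^{-p}.
\end{equation}

Choose $t$ with $|v_t|^2\ge1/(mq)$, and let $B(s)=\prod_{\tau\in\Gamma\setminus\{t\}}(s-\tau)/(s+\tau)$. Then $|B|=1$ on the imaginary axis, and $t$ is the only pole of $f(s)B(s)/(s+t)$ in the right half-plane. The residue theorem and the Cauchy--Schwarz inequality give $|v_t\Pi(t)B(t)|\le\sqrt{2t}\,\|f\|$. Here $|\Pi(t)|\ge2^{-m^2}$ and
\[
|B(t)|\ge\prod_{k=1}^\infty\tanh^2\frac{k\ln2}{2q}\ge\exp\left(\frac{4q}{\ln2}\int_0^\infty\ln\tanh y\,dy\right)\ge e^{-Cq}.
\]
With \eqref{eq:geom05} we obtain $p\le C(q+m^2)$, and the theorem follows.
\end{proof}

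This is a bound for linear rules whose nodes and weights stay fixed on ${\cal F}_m$. It says nothing about arbitrary algorithms.

\section{Numerical aspects}\label{sec:num}

We have not optimised the constants in Theorem~\ref{th:geom}. For standard precision we propose the sums \eqref{eq:app01}. Table~\ref{tab:table01} lists values of the bound \eqref{eq:app02}. These are proved bounds in exact arithmetic; we do not report floating-point experiments.

\begin{table}[ht]
\caption{Upper bounds for the relative errors of $T_{h,N}$ and $R_{h,N}$, valid for all values of the parameters.\label{tab:table01}}
\[
\begin{array}{ccc}\hline
h&N&E(h,N)\\\hline
1/3&200&<10^{-8}\\
1/4&400&<10^{-12}\\
1/5&610&<10^{-16}\\
1/10&2400&<10^{-33}\\\hline
\end{array}
\]
\end{table}

\subsection{The saddle points}

The points $c$ and $u_0$ are minima of convex functions of one real variable, and they are computed once. For $T_\pm$ in the case of $F_n(x;\delta)$, the equation $\phi'(c)=0$ is cubic. The points $u_\pm$ are the two real roots of a convex function. Once $c$ is known, \eqref{eq:real04} gives $\ln T$ within $\ln9$ without any summation. Since $x$ is an explicit increasing function of $c$, this also gives brackets for the quantiles.

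\subsection{The complex nodes}

Each point $S(kh)$ is found from the previous one by an iteration with guaranteed convergence. We use Newton's method for the inverse function of $S$:
\begin{equation}\label{eq:num01}
w=\operatorname{arccosh}e^{\phi(c)-\phi(s)},\qquad s\ \longmapsto\ s+\frac{(w-kh)\tanh w}{\phi'(s)},
\end{equation}
with the principal value of the inverse hyperbolic cosine. For $k=1$ the first step, from $s=c$, is to be read as $s\mapsto c+i\sigma h$.

\begin{lemma}
Let $h\le\frac15$, and start \eqref{eq:num01} at $S((k-1)h)$. Then the $j$th iterate is $S(w_j)$ with $|w_j-kh|\le2^{-2^j}$, for all values of the parameters.
\end{lemma}

\begin{proof}
By Theorem~\ref{th:rep} the function $f(z)=(S(kh+\frac12\pi z)-S(kh))/(\frac12\pi S'(kh))$ is a normalised univalent function in the unit disc. Since $S'=-\tanh w/\phi'(S)$, one step replaces $f(z)$ by $f(z)-zf'(z)$. The $n$th Taylor coefficient of $f$ has modulus at most $n$ \cite{dB}. For $|z|\le2/(5\pi)$ this gives
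\[
|f(z)-zf'(z)|\le\frac{2|z|^2}{(1-|z|)^3}\le3.01|z|^2<0.049 .
\]
By Koebe's covering and growth theorems this number is $f(z^*)$ with $|z^*|/(1+|z^*|)^2\le3.01|z|^2$, and so $|z^*|\le3.4|z|^2$. Hence $|w_{j+1}-kh|\le2.2|w_j-kh|^2$, while $2.2|w_0-kh|<\frac12$. All $w_j$ with $j\ge1$ have a positive real part, so the principal value in \eqref{eq:num01} is the correct one.
\end{proof}

Six steps thus determine a node to within $2^{-64}$ in the variable $w$, and each step takes $\bigO(m+1)$ elementary operations.

\end{document}
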